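\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\Large\bf A short proof of Seregin's necessary condition of blow up
for the Navier-Stokes equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\noindent{\bf Abstract } We give a short proof of Seregin's theorem that
$\|v(\cdot,t)\|_{L_3}\to\infty$ at a blow up time. The backward uniqueness
that it requires is derived from one Gronwall inequality, and no unique
continuation theorem is needed.

\vspace{.5cm}
\noindent{\bf Mathematics subject classification}: 35Q30, 35B44, 35K10, 76D05.

\section{Main Result}

Let the velocity $v$ and the pressure $q$ solve the Navier-Stokes equations
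\begin{equation}\label{ns}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad {\rm div}\,v=0
\end{equation}
in $\R^3\times]0,\infty[$, with
\begin{equation}\label{data}
v|_{t=0}=a\in C^\infty_0(\R^3),\qquad {\rm div}\,a=0.
\end{equation}
Leray \cite{Le} constructed a global \emph{energy solution}, that is, a weak
solution which is weakly continuous in time with values in $L_2$ and satisfies
the energy inequality. He also showed that every such solution coincides, on a
maximal interval $[0,T_*[$, with a classical solution belonging to
$C([0,T_*[;H^m)$ for all $m$, and that $\|v(\cdot,t)\|_\infty\to\infty$ as
$t\uparrow T_*$ if $T_*$ is finite. On this interval we take
$q=\mathcal R_i\mathcal R_j(v_iv_j)$, where $\mathcal R_i$ are the Riesz
transforms.

We write $\|\cdot\|_{m,D}$ for the norm of $L_m(D)$, omitting $D$ when
$D=\R^3$, and put $Q(z_0,r)=B(x_0,r)\times]t_0-r^2,t_0[$ for $z_0=(x_0,t_0)$.
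The point $z_0$ is \emph{singular} if $v$ is essentially unbounded in every
$Q(z_0,r)$. The \emph{blow up time} $T$ is the earliest time at which there is
a singular point.

Escauriaza, Seregin, and \v Sver\'ak \cite{ESS} proved that the
scale-invariant norm $\|v(\cdot,t)\|_3$ cannot stay bounded up to a finite blow
up time. Seregin \cite{S} strengthened this as follows.

\begin{theorem}\label{main}
If an energy solution $v$ of \eqref{ns}, \eqref{data} has a finite blow up
time $T>0$, then
\begin{equation}\label{lim}
\lim_{t\uparrow T}\|v(\cdot,t)\|_3=\infty.
\end{equation}
\end{theorem}

Our purpose is to simplify the proof. Its plan remains that of \cite{ESS} and
\cite{S}: one rescales around a singular point, obtains a limit which is zero
at the final time, and shows that it is zero at earlier times too.

In \cite{S}, the limit is controlled by Lemari\'e-Rieusset's theory of local
energy solutions. The simplest route known to us is that of Barker and Seregin
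\cite{BS} and of Seregin and \v Sver\'ak \cite{SS}, who replaced that theory
with a global energy estimate. Albritton \cite{A} did the same by means of
Calder\'on's splitting \cite{C}; see also \cite{AB}. These works simplify the
construction of the limit, but the proof that it vanishes is still that of
\cite{ESS}. It requires the local energy inequality for the limit, intervals of
regularity obtained from strong solvability and weak-strong uniqueness, the
backward uniqueness theorem of \cite{ESS}, which rests on two Carleman
inequalities, and unique continuation across spatial boundaries. The
quantitative arguments of Tao \cite{T} and of Barker and Prange \cite{BP} also
use two Carleman inequalities.

We shorten this part by two observations, which we have not found in the
literature. The first is that, for bounded solutions, backward uniqueness in a
half space follows from Gronwall's inequality with the weight
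$\exp\{(e^{Kt}-1)\psi(x_1)\}$, where $\psi$ is \emph{bounded} and has a small
second derivative. No convexity of $\psi$ and no preliminary Gaussian decay are
needed. The second is that the half space may be allowed to \emph{move}, since
this only adds a bounded drift to the equation. Near almost every instant the
limit is regular in all of $\R^3$, and there the half space can be moved so as
to cover any given point. Thus backward uniqueness alone shows that the
vorticity vanishes everywhere.

Both observations have relatives. Wu and Zhang \cite{WZ} proved backward
uniqueness in a half space, for variable coefficients, from one Carleman
inequality followed by unique continuation; see also \cite{WW} for cones. Their
weight combines a singular Gaussian factor with
$\exp\{\gamma(t^{-K}-1)x_n^\alpha\}$, $1<\alpha<2$. The identity
\eqref{identity} below is the usual commutator computation of the logarithmic
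convexity method, cf.\ \cite{AN} and \cite[Lemma 4.1]{T}. Truncation of
exponential weights is a familiar device, and weights with a moving centre
appear in \cite{EKPV}. Sections 2 and 3 are a condensed form of known
arguments; in particular, the splitting is Calder\'on's, in the form used in
\cite{BSS}.

Apart from the facts of Leray recalled above, we quote only one result about
the Navier-Stokes equations. It is the criterion of Caffarelli, Kohn, and
Nirenberg \cite{CKN}, in the form of \cite[Lemma 2.2]{ESS}. We need it only for
smooth solutions, so no energy inequality has to be verified for the limit.

\begin{lemma}\label{ckn}
There are absolute positive constants $\varepsilon,c_0,c_1,\dots$ with the
following property. Let $U,P$ be a smooth solution of \eqref{ns} in
$Q=Q(z_0,r)$ with
$\sup_t\|U(\cdot,t)\|_{2,B(x_0,r)}+\|\nabla U\|_{2,Q}<\infty$. If
\begin{equation}\label{small}
\frac1{r^2}\int_{Q(z_0,r)}\big(|U|^3+|P|^{3/2}\big)\,dx\,dt<\varepsilon,
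\end{equation}
then $|\nabla^jU|\le c_jr^{-1-j}$ in $Q(z_0,r/2)$ for $j=0,1,\dots$
\end{lemma}

\section{Estimates of Rescaled Solutions}

Note first that $T=T_*$. Clearly $T_*\le T<\infty$. The energy inequality gives
$v\in L_{10/3}$ and $q\in L_{5/3}$ in $\R^3\times]0,T_*[$, so Lemma \ref{ckn}
bounds $v$ for large $|x|$ and $t$ close to $T_*$. As
$\|v(\cdot,t)\|_\infty\to\infty$, there is a singular point at time $T_*$.
After a translation, this point is $(0,T)$.

Suppose that \eqref{lim} fails, so that $\|v(\cdot,t_k)\|_3\le M$ for some
$t_k\uparrow T$. By weak continuity, $v(\cdot,T)\in L_3$. Put
$\lambda_k=\sqrt{T-t_k}$ and
\[
u^{(k)}(x,t)=\lambda_kv(\lambda_kx,t_k+\lambda_k^2t),\qquad
p^{(k)}(x,t)=\lambda_k^2q(\lambda_kx,t_k+\lambda_k^2t).
\]
These are smooth solutions of \eqref{ns} in $S=\R^3\times]0,1[$, each of finite
energy, with $\|u^{(k)}(\cdot,0)\|_3\le M$. For every ball $B(R)=B(0,R)$,
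\begin{equation}\label{end}
\|u^{(k)}(\cdot,1)\|_{3,B(R)}=\|v(\cdot,T)\|_{3,B(\lambda_kR)}\to0 .
\end{equation}
Let $S_R=B(R)\times]0,1[$. We claim that
\begin{equation}\label{bounds}
\|u^{(k)}\|_{\frac{10}3,S}+\|p^{(k)}\|_{\frac53,S}\le c(M),\qquad
\|\nabla u^{(k)}\|_{\frac53,S_R}\le c(M,R).
\end{equation}

Fix $k$, let $b=u^{(k)}(\cdot,0)$, denote the Leray projector by $\mathbb P$,
and write
\[
u^{(k)}=h+w,\qquad h(\cdot,t)=e^{t\Delta}\mathbb P(b\mathbf 1_{\{|b|\le1\}}).
\]
We have $\|b\mathbf 1_{\{|b|\le1\}}\|_m^m\le M^3$ for $3\le m<\infty$ and
$\|b\mathbf 1_{\{|b|>1\}}\|_2^2\le M^3$. Hence $\|w(\cdot,0)\|_2^2\le M^3$ and,
for each $t>0$,
\begin{equation}\label{h}
\|h\|_{\frac{10}3}+\|h\|_4+t^{3/8}\|h\|_\infty+t^{1/2}\|\nabla h\|_4\le c(M).
\end{equation}
Since $b\in L_2$, the solenoidal field $w$ belongs to $C([0,1[;L_2)$ and to
$C(]0,1[;H^m)$ for all $m$. So we may multiply its equation
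\[
\partial_tw-\Delta w+u^{(k)}\cdot\nabla w+u^{(k)}\cdot\nabla h=-\nabla p^{(k)}
\]
by $w$ and integrate by parts:
\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2
=\int_{\R^3}h\cdot(u^{(k)}\cdot\nabla w)\,dx
\le\big(\|h\|_4^2+\|h\|_\infty\|w\|_2\big)\|\nabla w\|_2 .
\]
Therefore
\[
\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le c(M)\big(1+t^{-3/4}\|w\|_2^2\big).
\]
Gronwall's inequality gives $\sup_t\|w\|_2+\|\nabla w\|_{2,S}\le c(M)$, and so
$\|w\|_{10/3,S}\le c(M)$ by the Sobolev inequality and interpolation. Together
with \eqref{h}, this proves the bounds for the velocity in \eqref{bounds}. The
bound for $p^{(k)}=\mathcal R_i\mathcal R_j(u^{(k)}_iu^{(k)}_j)$ follows from
the Calder\'on-Zygmund inequality.

\section{Passage to the Limit}

By \eqref{bounds} and the equations, $u^{(k)}$ is bounded in
$L_{5/3}(0,1;W^1_{5/3}(B(R)))$ and $\partial_tu^{(k)}$ is bounded in
$L_{5/3}(0,1;W^{-1}_{5/3}(B(R)))$. The Aubin-Lions lemma gives a subsequence
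which converges in every $L_{5/3}(S_R)$ to some $u\in L_{10/3}(S)$. The bound
on the time derivative also shows that $u$ is continuous on $[0,1]$ with values
in distributions and that $u^{(k)}(\cdot,t)\to u(\cdot,t)$ in distributions for
every $t\in[0,1]$. In view of \eqref{end},
\begin{equation}\label{zero}
u(\cdot,1)=0.
\end{equation}

Define $p=\mathcal R_i\mathcal R_j(u_iu_j)\in L_{5/3}(S)$. Then, for every $R$,
\begin{equation}\label{strong}
u^{(k)}\to u\ \text{ in }L_3(S_R),\qquad
p^{(k)}\to p\ \text{ in }L_{3/2}(S_R).
\end{equation}
The first statement follows by interpolation. For the second, take $R'>2R$ and
split $H^{(k)}=u^{(k)}\otimes u^{(k)}-u\otimes u$ into its parts inside and
outside $B(R')$. For $|x|<R$ and $|y|>R'$, the kernel of
$\mathcal R_i\mathcal R_j$ is bounded by $c|y|^{-3}$. The Calder\'on-Zygmund
inequality for the first part and H\"older's inequality for the second give
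\[
\|p^{(k)}-p\|_{\frac32,S_R}\le c\|H^{(k)}\|_{\frac32,S_{R'}}
+c(R)(R')^{-9/5}\|H^{(k)}\|_{\frac53,S}.
\]
Letting $k\to\infty$ and then $R'\to\infty$, we get \eqref{strong}. In
particular, $u$ and $p$ solve \eqref{ns} in $S$ in the sense of distributions.

Next we find a moving half space in which $u$ is regular.

\begin{lemma}\label{moving}
For almost every $t_0\in]1/2,1[$ and every $\ell>0$, there is a smooth function
$\gamma$ on $[1/2,1]$ such that $\gamma(t_0)=-\ell$ and each $\nabla^ju$,
$j\ge0$, is bounded in
\[
D=\{(x,t):\ x_1>\gamma(t),\ 1/2<t<1\}.
\]
\end{lemma}

\begin{proof}
Let $\Phi=|u|^3+|p|^{3/2}\in L_{10/9}(S)$. For $0<r<1/2$, consider the open set
\[
G_r=\Big\{z\in\R^3\times]1/2,1[\ :\
\frac1{r^2}\int_{Q(z,r)}\Phi<\varepsilon\Big\}.
\]
Given a compact subset of $G_r$, it follows from \eqref{strong} that, for large
$k$, the pair $u^{(k)},p^{(k)}$ satisfies \eqref{small} at all of its points.
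Applying Lemma \ref{ckn} and letting $k\to\infty$, we find
$|\nabla^ju|\le c_jr^{-1-j}$ a.e.\ in $G_r$.

Let $t_0$ be a Lebesgue point of $t\mapsto\|\Phi(\cdot,t)\|_{10/9}$ and put
$I=]t_0-r^2,t_0+r^2[$. For all $z\in\R^3\times I$, H\"older's inequality gives
\[
\frac1{r^2}\int_{Q(z,r)}\Phi\le
\frac{cr^{3/10}}{r^2}\int_{t_0-2r^2}^{t_0+2r^2}\|\Phi(\cdot,t)\|_{\frac{10}9}\,dt
=O(r^{3/10})\qquad\text{as }r\to0 .
\]
So we can fix $r$ with $\R^3\times I\subset G_r$. Since $\Phi\in L_{10/9}(S)$,
the set $G_r$ also contains $\{|x|>R\}\times]1/2,1[$ for some $R$. Choose a
smooth $\gamma$ equal to $-\ell$ at $t_0$ and to $R$ outside $I$. Then
$D\subset G_r$.
\end{proof}

\section{Backward Uniqueness}

Here is the only weighted estimate that we need. The symbol $\nabla$ still
denotes the spatial gradient, while $W^1_2(S)$ is the Sobolev space in all four
variables.

\begin{lemma}\label{carleman}
Given $A\ge0$, put $N=A^2+(2A+1)^2+2$ and $K=2N+1$. Suppose that
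$g,\nabla g\in W^1_2(S)$, $g(\cdot,1)=0$, and
\begin{equation}\label{ineq}
|\partial_tg-\Delta g|\le A(|g|+|\nabla g|)+F\quad\text{a.e. in }S,
\qquad 0\le F\in L_2(S).
\end{equation}
Let $\psi(x_1)$ be smooth and bounded together with its derivatives, with
$|\psi''|\le e^{-K}$ everywhere and $\psi\ge1$ on the support of $g$. Then, for
$\phi=(e^{Kt}-1)\psi(x_1)$,
\begin{equation}\label{carl}
e^{-N}\int_Se^{2\phi}|g|^2dx\,dt\le\|\nabla g(\cdot,0)\|_2^2
+\int_Se^{2\phi}F^2dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The subscripts $t$ and $1$ denote derivatives in $t$ and $x_1$, and integrals
are taken over $\R^3$. Put
\[
f=e^\phi g,\qquad V=\phi_t+\phi_1^2,\qquad
X=\partial_t+2\phi_1\partial_1,\qquad Y=\Delta+V .
\]
On the support of $g$ we have $\phi_t\ge1$, $\phi_{tt}=K\phi_t$,
$\phi_1\phi_{1t}\ge K\phi_1^2$, and $|\phi_{11}|\le1$. Hence
$V\ge1+\phi_1^2$ there, and
\begin{equation}\label{XV}
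XV=\phi_{tt}+4\phi_1\phi_{1t}+4\phi_1^2\phi_{11}
\ge K\phi_t+4(K-1)\phi_1^2\ge KV .
\end{equation}
Since $Xf-Yf=e^\phi(\partial_tg-\Delta g)-\phi_{11}f$, on the same set
\eqref{ineq} gives
\[
|Xf-Yf|\le A|\nabla f|+(2A+1)\sqrt V|f|+e^\phi F .
\]
Therefore
\begin{equation}\label{XY}
-2Xf\cdot Yf\le\tfrac12|Xf-Yf|^2
\le(N-2)\big(|\nabla f|^2+V|f|^2\big)+e^{2\phi}F^2 .
\end{equation}

Consider the absolutely continuous function
\[
E(t)=\int\big(|\nabla f|^2-V|f|^2\big).
\]
Its derivative is $E'=-2\int f_t\cdot Yf-\int V_t|f|^2$. We substitute
$f_t=Xf-2\phi_1\partial_1f$ and integrate by parts:
\begin{align*}
4\int\phi_1\partial_1f\cdot\Delta f
&=2\int\phi_{11}\big(|\nabla f|^2-2|\partial_1f|^2\big),\\
4\int\phi_1\partial_1f\cdot Vf
&=-2\int(\phi_{11}V+\phi_1V_1)|f|^2 .
\end{align*}
The result is
\begin{equation}\label{identity}
E'=-2\int Xf\cdot Yf-\int(XV)|f|^2
+2\int\phi_{11}\big(|\nabla f|^2-2|\partial_1f|^2-V|f|^2\big).
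\end{equation}
The last term is at most $2\int(|\nabla f|^2+V|f|^2)$. By \eqref{XV},
\eqref{XY}, and the choice of $K$,
\begin{align*}
E'&\le N\int\big(|\nabla f|^2+V|f|^2\big)-K\int V|f|^2+\int e^{2\phi}F^2\\
&=NE-\int V|f|^2+\int e^{2\phi}F^2 .
\end{align*}
Multiply by $e^{-Nt}$ and integrate over $]0,1[$. As $V|f|^2\ge|f|^2$,
$E(1)=0$, and $E(0)\le\|\nabla g(\cdot,0)\|_2^2$ because $\phi(\cdot,0)=0$, we
obtain \eqref{carl}.
\end{proof}

The bounded case of the backward uniqueness theorem of \cite{ESS} follows
quickly.

\begin{proposition}\label{bu}
Let $\Omega$ and $\nabla\Omega$ be bounded and Lipschitz in
$\{x_1>0\}\times[\tau_0,\tau_1]$. If $\Omega(\cdot,\tau_1)=0$ and
\begin{equation}\label{heat}
|\partial_t\Omega-\Delta\Omega|\le A_0(|\Omega|+|\nabla\Omega|)
\end{equation}
a.e.\ for some constant $A_0$, then $\Omega\equiv0$.
\end{proposition}

\begin{proof}
By a shift of time and a parabolic dilation, we may take
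$[\tau_0,\tau_1]=[0,1]$. The function $\rho=(1+|x|^2)^{-1}\in W^2_2(\R^3)$
satisfies $|\nabla\rho|\le\rho$ and $|\Delta\rho|\le6\rho$. So $\rho\Omega$
obeys \eqref{heat} with $A=2A_0+8$ in place of $A_0$. This fixes $N$ and $K$.

For $\delta>0$, let $\chi(x_1)$ be smooth, equal to $0$ for $x_1\le\delta$ and
to $1$ for $x_1\ge2\delta$. Then $g=\chi\rho\Omega$, extended by zero,
satisfies the assumptions of Lemma \ref{carleman} with
$F=C_\delta\,\rho\,\mathbf 1_{\{\delta<x_1<2\delta\}}$. Take
\[
\psi(x_1)=\mu^3\tanh(x_1/\mu^2).
\]
This function is increasing, $|\psi''|\le1/\mu$, and $\psi(x_1)/\mu\to x_1$ as
$\mu\to\infty$. Thus it is admissible for large $\mu$. Moreover,
$\psi\le\mu x_1$ for $x_1>0$, so $\phi\le2\delta e^K\mu$ wherever $F\ne0$. By
\eqref{carl},
\[
\int_S\exp\big\{2(\phi-2\delta e^K\mu)\big\}|g|^2dx\,dt
\]
stays bounded as $\mu\to\infty$. On the set where
$(e^{Kt}-1)x_1>2\delta e^K$, the exponential tends to infinity and
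$g=\rho\Omega$. By Fatou's lemma, $\Omega=0$ on this set. Since $K$ does not
depend on $\delta$, it remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{lim} fails, and let $u,p$ be the limit constructed in
Section 3. Take $t_0$, $\ell$, $\gamma$, and $D$ as in Lemma \ref{moving}. In
$D$, the vorticity $\omega={\rm curl}\,u$ satisfies
\[
\partial_t\omega-\Delta\omega=\omega\cdot\nabla u-u\cdot\nabla\omega ,
\]
so $\partial_t\omega$ and $\partial_t\nabla\omega$ are bounded there as well.
Put
\[
\Omega(x,t)=\omega(x+\gamma(t)e_1,t),\qquad U(x,t)=u(x+\gamma(t)e_1,t).
\]
Then $\Omega$ and $\nabla\Omega$ are bounded and Lipschitz in
$\{x_1>0\}\times[1/2,1]$, and
\[
\partial_t\Omega-\Delta\Omega=\Omega\cdot\nabla U-(U-\gamma'e_1)\cdot\nabla\Omega ,
\]
which implies \eqref{heat}. Since $u$ is continuous in time with values in
distributions, the Lipschitz representative of $\Omega$ agrees with
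${\rm curl}\,U(\cdot,t)$ at every time. In particular, $\Omega(\cdot,1)=0$ by
\eqref{zero}. Proposition \ref{bu} gives $\Omega\equiv0$, whence
$\omega(\cdot,t_0)=0$ in $\{x_1>-\ell\}$.

As $\ell$ is arbitrary, for almost every $t_0\in]1/2,1[$ the field
$u(\cdot,t_0)\in L_{10/3}(\R^3)$ has zero curl and zero divergence. It is
therefore harmonic, and hence zero. So $u$ and
$p=\mathcal R_i\mathcal R_j(u_iu_j)$ vanish in $\R^3\times]1/2,1[$. By
\eqref{strong}, for large $k$ the pair $u^{(k)},p^{(k)}$ satisfies
\eqref{small} with $z_0=(0,1)$ and $r=1/2$. By Lemma \ref{ckn}, $u^{(k)}$ is
bounded in $Q((0,1),1/4)$, that is, $v$ is bounded in $Q((0,T),\lambda_k/4)$.
This is impossible, since $(0,T)$ is singular.
\end{proof}

\end{document}
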